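\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Iterated Brownian motions and fractional diffusion equations:\\ a direct derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orsingher and Beghin showed that the Wright function solving the fractional diffusion equation of order $\nu=1/2^n$ is the density of the $n$-times iterated Brownian motion. We prove this theorem by a short computation at a fixed point $(x,t)$. The innermost Gaussian density is an average of exponentials with imaginary rates, and each further Brownian motion replaces the rate by its square root. The Wright series then comes from the exponential series. No integral transform of the solution, contour integral or uniqueness theorem is needed.
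\end{abstract}

\section{Introduction}

The fractional diffusion problem
\begin{equation}\label{eq}
\frac{\partial^\nu u}{\partial t^\nu}=\lambda^2\frac{\partial^2u}{\partial x^2},
\qquad u(x,0)=\delta(x),\qquad x\in\mathbb R,\ t>0,
\end{equation}
with a Dzerbayshan--Caputo derivative of order $0<\nu\le1$, is solved by the Wright series
\begin{equation}\label{wright}
u_\nu(x,t)=\frac{1}{2\lambda t^{\nu/2}}\sum_{k=0}^\infty
\frac{\bigl(-|x|/(\lambda t^{\nu/2})\bigr)^k}{k!\,\Gamma(1-\nu(k+1)/2)};
\end{equation}
see Mainardi (1996) and Podlubny (1999), formula (4.22). Links between the order $1/2$ and processes with a Brownian time were found by Allouba and Zheng (2001) and by Orsingher and Beghin (2004).

For independent standard Brownian motions $B_1,\ldots,B_{n+1}$, the $n$-times iterated Brownian motion is
\[
\mathcal I_n(t)=B_1(|B_2(\cdots|B_{n+1}(t)|\cdots)|),\qquad t>0.
\]
Write $g(x,t)=e^{-x^2/(2t)}/\sqrt{2\pi t}$. By conditioning, $\mathcal I_n(t)$ has the density
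\begin{equation}\label{pn}
p_n(x,t)=2^n\int_0^\infty\!\!\cdots\int_0^\infty
g(x,z_1)\,g(z_1,z_2)\cdots g(z_n,t)\,dz_1\cdots dz_n .
\end{equation}
Orsingher and Beghin (2009), Theorem 2.2 and formula (1.11), discovered that the series \eqref{wright} equals the integral \eqref{pn} when $\nu=1/2^n$ and $\lambda=2^{\nu/2-1}$. Their derivation applies the duplication formula $n$ times, resums the series and performs $n$ changes of variables. It has to be read formally, because it uses the integrals $\int_0^\infty e^{-w}w^{-(k+1)/2^{n+1}-1/2}\,dw$, which diverge for $k+1\ge2^n$.

Shorter arguments are known. One can check that the two functions have the same Fourier or Laplace transform, as in Remark 2.3 and Theorems 2.1 and 2.3 of the same paper. One can iterate the subordination formula that Mainardi, Pagnini and Gorenflo (2003) obtained from Mellin transforms. One can also compose inverse stable subordinators, as in Nane (2010), Lemmas 3.1 and 3.2; see G\'orska and Penson (2012) for the corresponding iteration of stable densities.

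To reach \eqref{wright}, these arguments take as known a transform of the Wright series or, equivalently, the series for a one-sided stable density. The usual proof of that fact requires an inversion formula, a deformation of the contour and a termwise integration [Pollard (1946); Mainardi (2010), Appendix F]. A uniqueness theorem is then needed to pass from equal transforms to equal functions.

Here we evaluate \eqref{pn} directly. From the Laplace transform argument we keep only the elementary integral \eqref{root} and the termwise integration. The inversion, the contour and the uniqueness theorem all disappear, because the last factor of \eqref{pn} is already an average of exponentials:
\begin{equation}\label{gauss}
g(z,t)=\frac1\pi\int_{-\infty}^{\infty}e^{-2tw^2}e^{-2iwz}\,dw .
\end{equation}
This is the formula for the Gaussian characteristic function. We assume no property of the Wright function, and the series need not even be known in advance.

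The fact that a Brownian motion turns an exponential time into a bilateral exponential variable is classical. It underlies Theorem 2.3 of Orsingher and Beghin (2009), and Casse and Marckert (2016), Section 4, iterate it on mixtures of exponential laws with positive rates. Our contribution is to apply it to the imaginary rates in \eqref{gauss}.

Section 2 contains the whole proof. Section 3 gives two complements, on which the proof does not depend.

\section{The density of the $n$-times iterated Brownian motion}

All complex powers are principal values, and $1/\Gamma$ is zero at the poles of $\Gamma$. Put
\[
Tf(x)=2\int_0^\infty g(x,z)f(z)\,dz,\qquad e_a(x)=e^{-2a|x|}.
\]
Thus $T$ has a positive kernel, and $p_n(\cdot,t)=T^ng(\cdot,t)$. We need the classical integral
\begin{equation}\label{root}
Te_a=a^{-1/2}\,e_{\sqrt a},\qquad \operatorname{Re}a>0 .
\end{equation}
For completeness we recall its proof. If $a>0$, the substitution $z=y^2/(2a)$ gives
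\[
Te_a(x)=\frac{2}{\sqrt{\pi a}}F(\sqrt a\,|x|),\qquad
F(c)=\int_0^\infty e^{-y^2-c^2/y^2}\,dy .
\]
Differentiating and replacing $y$ by $c/y$, we find $F'=-2F$ for $c>0$, so that $F(c)=\frac{\sqrt\pi}{2}e^{-2c}$. This proves \eqref{root} for $a>0$, and both sides are analytic in $\operatorname{Re}a>0$.

\begin{thm}[Orsingher and Beghin (2009), Theorem 2.2]\label{main}
Let $n\ge1$, $\nu=1/2^n$ and $\lambda=2^{1/2^{n+1}-1}$. For all $x\in\mathbb R$ and $t>0$, the solution \eqref{wright} of \eqref{eq} satisfies
\begin{equation}\label{claim}
u_{1/2^n}(x,t)=2^n\int_0^\infty\!\!\cdots\int_0^\infty
\frac{e^{-x^2/(2z_1)}}{\sqrt{2\pi z_1}}\,
\frac{e^{-z_1^2/(2z_2)}}{\sqrt{2\pi z_2}}\cdots
\frac{e^{-z_n^2/(2t)}}{\sqrt{2\pi t}}\,dz_1\cdots dz_n .
\end{equation}
It is therefore the density of $\mathcal I_n(t)$.
\end{thm}

\begin{proof}
The square root preserves the right half-plane, so $n$ applications of \eqref{root} give
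\begin{equation}\label{iter}
T^ne_a=a^{\nu-1}e_{a^\nu},\qquad \operatorname{Re}a>0 .
\end{equation}
Multiply \eqref{gauss} by $e^{-2\varepsilon z}$, where $\varepsilon,z>0$, and apply $T^n$. By \eqref{iter} with $a=\varepsilon+iw$,
\[
T^n[e_\varepsilon\, g(\cdot,t)](x)=\frac1\pi\int_{-\infty}^{\infty}
e^{-2tw^2}(\varepsilon+iw)^{\nu-1}e^{-2|x|(\varepsilon+iw)^\nu}\,dw .
\]
Fubini's theorem applies because $|e_{\varepsilon+iw}|=e_\varepsilon$ and $T^ne_\varepsilon(x)<\infty$. As $\varepsilon\downarrow0$, the left side increases to $p_n(x,t)$, and the integrand on the right is dominated by the integrable function $e^{-2tw^2}|w|^{\nu-1}$. Hence
\begin{equation}\label{single}
p_n(x,t)=\frac1\pi\int_{-\infty}^{\infty}e^{-2tw^2}(iw)^{\nu-1}e^{-2|x|(iw)^\nu}\,dw .
\end{equation}

Now expand the last exponential. We may integrate term by term, since the absolute values of the terms add up to the integrable function $|w|^{\nu-1}e^{2|x||w|^\nu-2tw^2}$. For $b>0$, pairing $w$ with $-w$ and using the reflection formula, we have
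\begin{align*}
\frac1\pi\int_{-\infty}^{\infty}e^{-2tw^2}(iw)^{2b-1}\,dw
&=\frac{2\sin\pi b}{\pi}\int_0^\infty e^{-2tw^2}w^{2b-1}\,dw\\
&=\frac{\Gamma(b)\sin\pi b}{\pi(2t)^b}=\frac{(2t)^{-b}}{\Gamma(1-b)} .
\end{align*}
The $k$th term corresponds to $b=\nu(k+1)/2$, and so
\[
p_n(x,t)=\sum_{k=0}^\infty\frac{(-2|x|)^k}{k!}\,
\frac{(2t)^{-\nu(k+1)/2}}{\Gamma(1-\nu(k+1)/2)} .
\]
This is \eqref{wright}, because $2\lambda t^{\nu/2}=(2t)^{\nu/2}$.
\end{proof}

\begin{remark}
In real form, \eqref{single} reads
\[
p_n(x,t)=\frac2\pi\int_0^\infty w^{\nu-1}e^{-2tw^2-2|x|w^\nu\cos(\nu\pi/2)}
\sin\Bigl(\frac{\nu\pi}{2}-2|x|w^\nu\sin\frac{\nu\pi}{2}\Bigr)\,dw .
\]
Integrals of this type, and their termwise expansion, go back to Pollard (1946). Up to the substitution $r=2tw^2$, this one is the expression for $u_\nu$ in Theorem 5.3 of Orsingher and Beghin (2009), and the second half of our proof is their calculation in reverse. The simplification lies in the first half, which obtains this integral straight from the Gaussian kernels.
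\end{remark}

\section{The governing equation and the case of a stable time}

Like Orsingher and Beghin, we have started from the series \eqref{wright} as the solution of \eqref{eq}. For the orders in Theorem \ref{main}, the fact that it is the solution can also be recovered from \eqref{iter}.

\begin{remark}
Let $\nu$ and $\lambda$ be as in Theorem \ref{main}. In terms of $U(\beta,t)=\int_{\mathbb R} e^{i\beta x}u(x,t)\,dx$, the integrated form of \eqref{eq} is
\begin{equation}\label{volterra}
U(\beta,t)=1-\frac{\lambda^2\beta^2}{\Gamma(\nu)}\int_0^t(t-r)^{\nu-1}U(\beta,r)\,dr .
\end{equation}
By uniqueness of Laplace transforms, a bounded continuous function $U(\beta,\cdot)$ satisfies \eqref{volterra} if and only if its Laplace transform is $s^{\nu-1}/(s^\nu+\lambda^2\beta^2)$. The characteristic function of $\mathcal I_n(t)$ is bounded and continuous in $t$. Moreover, \eqref{iter} with $n+1$ in place of $n$ gives
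\begin{equation}\label{laplace}
\int_0^\infty e^{-st}p_n(x,t)\,dt=\frac12\,T^{n+1}e_{s/2}(x)
=\frac{s^{\nu/2-1}}{2\lambda}\,e^{-|x|s^{\nu/2}/\lambda},\qquad s>0,
\end{equation}
and the Fourier transform of the right side is $s^{\nu-1}/(s^\nu+\lambda^2\beta^2)$. Thus $p_n$ is the only solution whose Fourier transform is bounded and continuous in $t$.

Formula \eqref{laplace} is the known Laplace transform computation mentioned in the Introduction, and by itself it says nothing about the series. Combined with Theorem \ref{main}, it shows that \eqref{wright} solves \eqref{eq} and yields its Laplace transform. So, for these orders, the input of the earlier proofs becomes a consequence.
\end{remark}

Since $t$ stays fixed in Section 2, the innermost Brownian motion enters only through \eqref{gauss}. It can therefore be replaced by other processes.

\begin{thm}
Let $n\ge1$ and $\nu=1/2^n<\alpha\le2$. Let $S$ be a symmetric stable process with $Ee^{i\beta S(t)}=e^{-t|\beta|^\alpha}$, independent of $B_1,\ldots,B_n$. Then, for $t>0$, the variable $B_1(|\cdots B_n(|S(t)|)\cdots|)$ has the density
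\[
\frac{2}{\pi\alpha}\sum_{k=0}^\infty\frac{(-2|x|)^k}{k!}\,
\frac{\Gamma(\nu(k+1)/\alpha)}{(2^\alpha t)^{\nu(k+1)/\alpha}}\,
\sin\frac{\pi\nu(k+1)}{2}.
\]
\end{thm}

\begin{proof}
The required density is $T^nf$, where
$f(z)=\frac1\pi\int_{\mathbb R}e^{-t|2w|^\alpha}e^{-2iwz}\,dw$
is the density of $S(t)$. Repeat the proof of Theorem \ref{main} with $e^{-t|2w|^\alpha}$ in place of $e^{-2tw^2}$. The dominating functions remain integrable because $\alpha>\nu$. Each term is evaluated by
\[
\int_0^\infty e^{-t(2w)^\alpha}w^{2b-1}\,dw=\frac{\Gamma(2b/\alpha)}{\alpha\,(2^\alpha t)^{2b/\alpha}},
\qquad b=\frac{\nu(k+1)}2 .\qedhere
\]
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
\setlength{\leftskip}{1.5em}
\setlength{\parskip}{3pt}

\noindent\hspace*{-1.5em}\textsc{Allouba, H.} and \textsc{Zheng, W.} (2001). Brownian-time processes: The PDE connection and the half-derivative generator. \emph{Ann. Probab.} \textbf{29} 1780--1795.

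\textsc{Casse, J.} and \textsc{Marckert, J.-F.} (2016). Processes iterated ad libitum. \emph{Stochastic Process. Appl.} \textbf{126} 3353--3376. arXiv:1504.06433.

\textsc{G\'orska, K.} and \textsc{Penson, K. A.} (2012). L\'evy stable distributions via associated integral transform. \emph{J. Math. Phys.} \textbf{53} 053302. arXiv:1202.1789.

\textsc{Mainardi, F.} (1996). The fundamental solutions for the fractional diffusion-wave equation. \emph{Appl. Math. Lett.} \textbf{9}(6) 23--28.

\textsc{Mainardi, F.} (2010). \emph{Fractional Calculus and Waves in Linear Viscoelasticity.} Imperial College Press, London.

\textsc{Mainardi, F.}, \textsc{Pagnini, G.} and \textsc{Gorenflo, R.} (2003). Mellin transform and subordination laws in fractional diffusion processes. \emph{Fract. Calc. Appl. Anal.} \textbf{6} 441--459. arXiv:math/0702133.

\textsc{Nane, E.} (2010). Stochastic solutions of a class of higher order Cauchy problems in $\mathbb R^d$. \emph{Stoch. Dyn.} \textbf{10} 341--366. arXiv:0809.4824.

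\textsc{Orsingher, E.} and \textsc{Beghin, L.} (2004). Time-fractional telegraph equations and telegraph processes with Brownian time. \emph{Probab. Theory Related Fields} \textbf{128} 141--160.

\textsc{Orsingher, E.} and \textsc{Beghin, L.} (2009). Fractional diffusion equations and processes with randomly varying time. \emph{Ann. Probab.} \textbf{37} 206--249. arXiv:1102.4729.

\textsc{Podlubny, I.} (1999). \emph{Fractional Differential Equations.} Academic Press, San Diego.

\textsc{Pollard, H.} (1946). The representation of $e^{-x^\lambda}$ as a Laplace integral. \emph{Bull. Amer. Math. Soc.} \textbf{52} 908--910.

\endgroup

\end{document}
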